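# Shard intersections are the balanced divisors of the full twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Williams embedded the shard intersection order of a finite simplicial arrangement into the pure shard monoid, by a map called Crackle. We determine its image: Crackle is an isomorphism onto the poset of balanced divisors of the full twist. We show that it takes meets to greatest common divisors, and that meets also correspond to intersections of subgroups. We extend the embedding to all locally finite real arrangements, which need not be simplicial, central or finite. Finally, we extend both Crackle and the companion embedding Snap to all Coxeter groups of finite rank.

## 1. Introduction

### 1.1. Setting

Let $U$ be a nonempty open convex subset of a finite-dimensional real vector space $V$. Let $\mathcal H$ be a set of affine hyperplanes that meet $U$, locally finite in $U$. It divides $U$ into relatively open *faces*. Faces of codimension 0 and 1 are *chambers* and *panels*. A *flat* is an intersection of hyperplanes that meets $U$. For a face or flat $X$, let $\mathcal H_X$ be the finite set of hyperplanes containing $X$.

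Closures are taken in $U$. For central arrangements we take $U=V$. A central arrangement is *simplicial* if its chambers are simplicial cones modulo the common intersection of its hyperplanes.

Fix a base chamber $B$. For a flat $Y$ of codimension 2, the two walls of the chamber of $\mathcal H_Y$ containing $B$ are *basic*. The other members of $\mathcal H_Y$ are *cut along $Y$*. Following Reading [R], the *shards* of $H$ are the closures of the components left when we remove from $H\cap U$ all flats along which $H$ is cut.

The *Deligne groupoid* is generated by an arrow $C\to D$ for each ordered pair of adjacent chambers. Paths of arrows are called *galleries*, and the morphisms they represent are *positive*. The relations identify any two minimal galleries with the same endpoints. Write $[C,D]$ for the class of a minimal gallery from $C$ to $D$, and compose from left to right. Let $P$ be the group of loops at $B$. For a finite central arrangement, $P$ is the fundamental group of the complexified complement [S].

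The *star* of a face $F$ consists of the faces whose closures contain $F$. Let $F^-$ and $F^+$ be the chambers of the star separated from $B$ by none, respectively all, of the hyperplanes of $\mathcal H_F$. The *twist* of $F$ is
$$z_F=[B,F^-]\,[F^-,F^+]\,[F^+,F^-]\,[B,F^-]^{-1}.$$
Let $P_F$ be the group of all elements $[B,F^-]\gamma[B,F^-]^{-1}$, where $\gamma$ is a loop of arrows and inverse arrows in the star of $F$.

The *pure shard monoid* $P^+\subseteq P$ is generated by the twists of panels. It is ordered by left divisibility: $p\mid q$ if $p^{-1}q\in P^+$. In the central case, the twist of the smallest face is the *full twist* $\Delta^2$.

### 1.2. Previous results

For a finite simplicial arrangement, Reading [R] proved that sending a chamber to the intersection of its lower shards is a bijection onto the set of shard intersections. Under reverse inclusion these form a lattice, $\mathrm{Shard}(\mathcal H,B)$. Let $F_C$ be the face of a chamber $C$ cut out by its lower walls, that is, by the walls separating $C$ from $B$.

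Defant and Williams [DW1] proved the following for finite central irreducible arrangements.

1. Two panels have the same twist if and only if they lie in the same shard.
2. If $\mathcal H$ is simplicial, then $\mathsf{Crackle}(C)=z_{F_C}$ is a poset embedding of $\mathrm{Shard}(\mathcal H,B)$ into the divisors of $\Delta^2$.
3. For a finite Coxeter group, $\mathsf{Snap}(w)=\mathbf w\,\mathbf w_\circ(\mathrm{des}\,w)$ is a poset embedding of the shard intersection order into the Artin monoid. Here bold letters denote the standard positive lifts.

They asked for a better understanding of the words representing $\Delta^2$, and for extensions to infinite arrangements [DW1, §§9.2–9.3].

To my knowledge, (1)–(3) are the best previous results of their kind. The later papers [DSW, DW2] study words for $\Delta^2$ in noncrossing generators for finite Coxeter groups. Individual shards of infinite Coxeter groups are studied in [RS, DST]. Intersections of parabolic subgroups of Artin groups are parabolic by [CGGW] in spherical type, and a general proof is announced in [O]. Those statements do not identify the intersections in terms of shards, and we do not use them.

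### 1.3. New results

The *stratum* $\Gamma(F)$ of a face $F$ is the intersection of all shards containing $F$. The empty intersection is $U$. We order strata by reverse inclusion.

**Theorem A.** *For any locally finite arrangement and any faces $F,G$, the following are equivalent:*

* (a) $\Gamma(F)\supseteq\Gamma(G)$;
* (b) $z_F\mid z_G$;
* (c) $P_F\subseteq P_G$;
* (d) $z_F^k\in P_G$ *for some* $k\ne0$.

*In particular, $\Gamma(F)\mapsto z_F$ is a well-defined poset embedding into $P^+$.*

We may therefore write $z_\Gamma$ and $P_\Gamma$ for a stratum $\Gamma$. For $g\in P$, put
$$K(g)=\bigcup\{F: g\in P_F\}.$$
Call $\mathcal H$ *locally simplicial* if every $\mathcal H_F$ is simplicial. This includes finite simplicial arrangements and all Coxeter arrangements.

**Theorem B.** *Let $\mathcal H$ be locally simplicial.*

1. *The nonempty sets $K(g)$, the nonempty shard intersections, and the strata are the same family of sets. They form a meet-semilattice.*
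2. $P_\Gamma\cap P_{\Gamma'}=P_{\Gamma\wedge\Gamma'}$.
3. *The greatest common left divisor of $z_\Gamma$ and $z_{\Gamma'}$ in $P^+$ exists and equals $z_{\Gamma\wedge\Gamma'}$.*

Part 3 holds although the divisors of $\Delta^2$ fail to form a lattice already in type $A_3$ [DW1]. Part 1 shows that Theorem A contains result (2) above. Its restriction to panels is result (1).

Our main theorem identifies the image of Crackle. An element of $P^+$ is *balanced* if its sets of left and right divisors in $P^+$ coincide.

**Theorem C.** *Let $\mathcal H$ be finite, central and simplicial. For $p\in P^+$, the following are equivalent:*

* (i) *$p$ is in the image of $\mathsf{Crackle}$;*
* (ii) *$p$ is balanced and divides $\Delta^2$;*
* (iii) *$p$ is represented by a word in the generators of $P^+$ that uses each hyperplane at most once, and all cyclic rotations of this word also represent $p$.*

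*Thus $\mathsf{Crackle}$ is an isomorphism from $\mathrm{Shard}(\mathcal H,B)$ onto the poset of balanced divisors of $\Delta^2$.*

In particular, a word represents $\Delta^2$ if and only if it uses every hyperplane exactly once and its value is invariant under rotation. This is an algebraic criterion in every rank. It does not enumerate these words.

Now let $W$ be any Coxeter group of finite rank. Let $U$ be the interior of its Tits cone and $\mathcal H$ its reflection arrangement. Identify chambers with elements of $W$, and let $\mathrm{cov}(w)$ be the set of reflections in the lower walls of $w$.

**Theorem D.** *The map $w\mapsto\Gamma(F_w)$ is a bijection from $W$ onto the nonempty shard intersections. For $u,v\in W$, the following are equivalent:*

* (a) $\Gamma(F_u)\supseteq\Gamma(F_v)$;
* (b) $\mathsf{Crackle}(u)\mid\mathsf{Crackle}(v)$;
* (c) *$\mathsf{Snap}(u)$ is a prefix of $\mathsf{Snap}(v)$ in the Artin monoid;*
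* (d) *$u\le v$ in weak order and $\langle\mathrm{cov}(u)\rangle\subseteq\langle\mathrm{cov}(v)\rangle$.*

Section 6 shows that the simpliciality hypotheses cannot be dropped from Theorems B and C.

The retractions in §2 are arrangement versions of those used for Artin groups in [GP, CP]. Section 4 draws on ideas from translation numbers [LL], ribbons [P1, G] and minimal standardizers [C]. We prove the versions we need.

## 2. Retractions and the proof of Theorem A

### 2.1. Basic identities

For faces $F,G$, let $FG$ be the face entered by moving slightly from a point of $F$ towards a point of $G$. Its sign on a hyperplane is that of $F$ if this is nonzero, and that of $G$ otherwise. Thus $\mathcal H_{FG}=\mathcal H_F\cap\mathcal H_G$ and $(FG)^\pm=FG^\pm$.

For a morphism $x$, let $n_H(x)$ be the number of arrows crossing $H$, with inverse arrows counted negatively. This is well defined and additive. On $P$ put $\deg_H=n_H/2$.

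We constantly use the fact that a gallery is minimal exactly when it crosses no hyperplane twice. In a central arrangement it gives
$$[C,D][D,-D]=[C,-C][-C,-D].\tag{1}$$
Hence $\Delta^2$ is central in $P$, and every morphism becomes positive after multiplication by a large power of the full twist.

It also gives a *transport identity*. Suppose $\mathcal H_F=\mathcal H_{F'}$. Let $\gamma$ be a path from $C$ to $D$ in the star of $F$, and let $F'\gamma$ be the corresponding path in the star of $F'$. Then
$$[F'C,C]\,\gamma=(F'\gamma)\,[F'D,D].\tag{2}$$
Indeed, when $\gamma$ is a single arrow, both sides are minimal galleries.

Forgetting the hyperplanes outside $\mathcal H_X$ defines a functor $\rho_X$ to the Deligne groupoid of $\mathcal H_X$. The faces of $\mathcal H_F$ correspond bijectively to those of the star of $F$, and this correspondence preserves minimal galleries. It therefore defines a section $\iota_F$ of $\rho_F$, with $\iota_F\rho_F[C,D]=[FC,FD]$.

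Consequently $\rho_F$ maps $P_F$ isomorphically onto the group of $\mathcal H_F$. It sends $z_F$ to the full twist, so $z_F$ is central in $P_F$. The map
$$r_F(g)=[B,F^-]\,\iota_F\rho_F(g)\,[B,F^-]^{-1}$$
is a retraction $P\to P_F$. Since $[B,F^-][F^-,FG^-]=[B,FG^-]$, we have
$$r_F(z_G)=z_{FG}.\tag{3}$$

If an arrow $e:C\to D$ crosses a panel $E$, then $[B,C]e[B,D]^{-1}$ equals $1$ when $e$ points away from $B$, and equals $z_E$ otherwise. Telescoping shows that $P_F$ is generated by the twists of the panels in the star of $F$. Thus $P_G\subseteq P_F$ for $G$ in that star, and $\rho_F$ identifies $P_G$ with the corresponding subgroup for $\mathcal H_F$. Twists of chambers are trivial, so (3) gives
$$r_F(P^+)\subseteq P^+,\qquad r_F(P_G)\subseteq P_{FG}\quad\text{for all }G.\tag{4}$$

Telescoping also shows that $z_F$ is the product of the panel twists along any minimal gallery from $F^+$ to $F^-$. If $G$ is in the star of $F$, choose this gallery through $G^+$ and $G^-$. Then $z_F=az_Gb$ with $a,b\in P_F\cap P^+$. By centrality $z_F=z_Gba$. Hence
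$$z_G\mid z_F\quad\text{for every $G$ in the star of $F$.}\tag{5}$$

### 2.2. Rank two

Let $Y$ be a flat of codimension 2. Number $\mathcal H_Y=\{H_1,\dots,H_m\}$ in the order crossed by a minimal gallery from its base chamber to the opposite chamber. Let $a_i$ be the twist of the half of $H_i$ crossed, and $b_i$ the twist of the other half.

Salvetti's presentation ([S]; see [DW1, §2.4]) says that the group of $\mathcal H_Y$ is
$$\langle a_1,\dots,a_m\mid a_m\cdots a_1\text{ is central}\rangle,$$
and that $b_i=(a_{i-1}\cdots a_1)^{-1}a_i(a_{i-1}\cdots a_1)$. The quotient $Q_Y$ by the full twist $a_m\cdots a_1$ is free on $a_1,\dots,a_{m-1}$. We deduce:

* **(R1)** $a_1=b_1$ and $a_m=b_m$.
* **(R2)** For $1<i<m$, the images of $a_i$ and $b_i$ in $Q_Y$ do not commute. They therefore freely generate a free group of rank two.
* **(R3)** If $m\ge3$, panel twists on different hyperplanes do not commute in $Q_Y$. Their common centralizer in $Q_Y$ is therefore trivial.

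For (R2), the displayed word for $b_i$ is reduced and is not a power of $a_i$. For (R3), the two images are linearly independent in the abelianization of $Q_Y$.

Two panels in one shard of $H$ are joined by a generic segment in $H$. It meets faces of codimension 2 only where $H$ is basic. Applying (R1) in the stars of these faces shows that the two panels have the same twist, as in [DW1]. We write $\ell_\Sigma$ for this *shard loop*.

A shard contains $F$ exactly when it contains a panel of the star of $F$. Thus
$$P_F=\langle \ell_\Sigma:\Sigma\supseteq F\rangle.\tag{6}$$

### 2.3. The embedding

**Lemma 1.** *If $p=\ell_{\Sigma_1}\cdots\ell_{\Sigma_k}$, then $K(p)=\Sigma_1\cap\dots\cap\Sigma_k$. In particular, if $a,b\in P^+$ and $ab\in P_G$, then $a,b\in P_G$.*

*Proof.* The inclusion $\supseteq$ follows from (6). Conversely, let $p\in P_G$. Then $\deg_Hp=0$ for $H\notin\mathcal H_G$, so the hyperplane of each $\Sigma_i$ contains $G$.

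Suppose $G\not\subseteq\Sigma_i$, and let $H$ be the hyperplane of $\Sigma_i$. Then $H$ is cut along a flat $Y$ such that $G$ lies in the open half of $H\setminus Y$ opposite to $\Sigma_i$. In particular $\mathcal H_G\cap\mathcal H_Y=\{H\}$.

In the group of $\mathcal H_Y$, let $a$ be the twist of the half containing $G$, and $b$ that of the other half. Then $\rho_Y(P_G)=\langle a\rangle$. But $\rho_Y(p)$ is a positive word in $a$ and $b$ in which $b$ occurs. This contradicts (R2). ∎

*Proof of Theorem A.* Condition (a) says that every shard containing $F$ contains $G$. It implies (c) by (6). If (c) holds, then (3) and (5) give
$$z_F=r_G(z_F)=z_{GF}\mid z_G,\tag{7}$$
which is (b). Lemma 1 shows that (b) implies (d).

Finally, assume (d), where we may take $k>0$. By (5), every shard containing $F$ occurs in some positive word for $z_F^k$. By Lemma 1 it contains $G$. This is (a). ∎

It follows that $K(z_F)=\Gamma(F)$. The stratum $\Gamma(F)$ is convex and spans the same flat as $F$. Call its faces of top dimension its *cells*. If $G$ is a cell, then $GF=G$, so (7) gives $z_F=z_G$. Hence the cells of $\Gamma(F)$ are exactly the faces $G$ with $\Gamma(G)=\Gamma(F)$.

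## 3. Intersections and the proof of Theorem B

### 3.1. Deligne's lattice

In this subsection $\mathcal H$ is finite, central and simplicial. Let $\mathcal L$ be the set of morphisms with source $B$. Write $x\le y$ if $x^{-1}y$ is positive. On $P^+$, this order differs from divisibility.

Deligne [D] proved that the category of galleries modulo the minimal-gallery relations embeds in the groupoid, and that morphisms of this category with a common source have least common multiples and greatest common prefixes. See also the account of Garside groupoids in [HH, §4]. Translating by powers of $\Delta^2$, we obtain the form we use: **$\mathcal L$ is a lattice.**

The group $P$ acts on $\mathcal L$ by left multiplication, preserving the order. If $x$ has target $C$, put $\delta x=x[C,-C]$. By (1), $\delta$ is an order automorphism that commutes with $P$, and $\delta^2x=\Delta^2x$. For all $x,y$ we have $\delta^{-d}x\le y\le\delta^dx$ for large $d$.

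The interval from $x$ to $\delta x$ consists of the elements $x[C,D]$. Each $n_H$ is monotone, $|x|=\sum_Hn_H(x)$ is strictly monotone, and all intervals are finite.

Let $J$ be a set of walls of the target $C$ of $x$, cutting out the face $G$. Let $C_H$ be the neighbour of $C$ across $H$. Then
$$\bigvee_{H\in J}x[C,C_H]=x[C,G(-C)],\qquad \bigwedge_{H\in J}x[C_H,C]^{-1}=x[G(-C),C]^{-1}.\tag{8}$$
Indeed, for nonempty $J$ the join is at most $x[C,G(-C)]$. So it equals $x[C,D]$ for a chamber $D$ in the star of $G$ that is separated from $C$ by all of $J$. The only such chamber is $G(-C)$. The proof for the meet is dual.

Call $I\subseteq\mathcal H$ *line-closed* if, for every flat $Y$ of codimension 2, it contains $\mathcal H_Y$ whenever it contains two members of $\mathcal H_Y$.

**Lemma 2.** *Let $I$ be line-closed and $C$ a chamber. Let $F$ be the face of $C$ cut out by the walls of $C$ that lie in $I$. Then $\mathcal H_F\subseteq I$, and every gallery from $C$ crossing only members of $I$ stays in the star of $F$.*

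*Proof.* Let $D,D'$ be adjacent across $H\in I$. The remaining walls of each chamber correspond bijectively to the facets of their common panel. Corresponding walls have the same intersection with $H$, so both or neither lie in $I$. The walls in $I$ therefore cut out the same face from $D$ and from $D'$.

By induction, every chamber reachable from $C$ across members of $I$ has $F$ as a face, and its walls in $I$ are exactly its walls containing $F$. So the reachable chambers are exactly those of the star, and $\mathcal H_F\subseteq I$. ∎

### 3.2. Proof of Theorem B

Suppose $K(g)\neq\emptyset$. This set is closed, because $P_F\subseteq P_G$ whenever $G\subseteq\overline F$. If $F,F'\subseteq K(g)$, then $g=r_F(g)\in P_{FF'}$ by (4). Thus, starting at any point of $K(g)$, we remain in $K(g)$ for a short time when moving towards any other point of it. Together with closedness, this proves that $K(g)$ is convex. Let $X$ be its affine span.

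**Claim.** *Let $F\neq F'$ be faces in $K(g)$ that span $X$ and share a facet $G$. Then one is a face of $G^-$, the other is a face of $G^+$, and $z_F=z_{F'}$.*

We have $g\in P_G$. Apply $\rho_G$ and divide out the span of $G$. This reduces us to an essential simplicial arrangement in which $F$ and $F'=-F$ are rays and $K(g)$ is the line $X$.

For large $k$, the morphism $a=gz_F^k[B,F^-]$ satisfies $a\ge1$ and $a\ge g$. Moreover $n_H(a)=0$ unless $H$ contains $F$ or separates $F$ from $B$. The same construction applies to $-F$. A hyperplane not containing $X$ cannot separate both $F$ and $-F$ from $B$. Therefore $w=1\vee g$ satisfies $n_H(w)=0$ for all $H\notin\mathcal H_X$. For these $H$ we also have $n_H(g)=0$.

So $w$ and $g^{-1}w$ are represented by galleries from $B$ crossing only the line-closed set $\mathcal H_X$. By Lemma 2 they stay in the star of the face $F_0$ of $B$ cut out by the walls containing $X$. Hence
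$$g=w(g^{-1}w)^{-1}\in P_{F_0}.$$
Thus $F_0\subseteq X$, while the span of $F_0$ contains $X$. So $F_0=\pm F$. One ray is a face of $B$ and the other is a face of $-B$. Now (2) gives $z_F=z_{-F}$, proving the claim.

Any two top-dimensional faces of $K(g)$ are joined by a sequence of such adjacencies, found along a generic segment. By the claim they all have the same stratum $\Gamma$. Their union is dense in $K(g)$, so $K(g)\subseteq\Gamma$. Theorem A gives the reverse inclusion. So $K(g)$ is a stratum.

Every stratum is a nonempty shard intersection. Every nonempty shard intersection involves finitely many shards, so it has the form $K(p)$ by Lemma 1. The three families therefore coincide. The meet $\Gamma\wedge\Gamma'$ is the intersection of all shards containing $\Gamma\cup\Gamma'$. This proves part 1.

We have $g\in P_\Gamma$ exactly when $K(g)\supseteq\Gamma$. By part 1, $K(g)$ contains $\Gamma\cup\Gamma'$ exactly when it contains $\Gamma\wedge\Gamma'$. This proves part 2.

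For part 3, let $\Gamma(F)=\Gamma(G)\wedge\Gamma(G')$. By Theorem A, $z_F$ divides $z_G$ and $z_{G'}$. Any common left divisor $p$ lies in $P_G\cap P_{G'}=P_F$, by Lemma 1. Since $\mathcal H_F\subseteq\mathcal H_G$, we have $FG=F$. So (3) and (4) give
$$p=r_F(p)\mid r_F(z_G)=z_F.\qquad∎$$

For a finite simplicial or Coxeter arrangement, the intersection of the lower shards of $C$ is now known to be a stratum. It has $F_C$ as a cell, so it equals $\Gamma(F_C)$. By Reading's bijection, the image of Crackle in the finite simplicial case is therefore the set of all twists $z_F$.

## 4. The image of Crackle

In this section $\mathcal H$ is finite, central and simplicial, with $N\ge1$ hyperplanes. The main implication of Theorem C is (iii)⇒(i). We first show that such an element $p$ is conjugate to a positive loop, and then that the least positive conjugator is a minimal gallery.

For $g\in P$ put
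$$M(g)=\{x\in\mathcal L:x\le gx\}.$$
This is the set of $x$ for which $x^{-1}gx$ is positive. It is a sublattice, invariant under $\delta^{\pm1}$ and under the centralizer of $g$.

Suppose $M(g)\ne\emptyset$. Any $x$ then lies below some $y\in M(g)$, and $g^{-j}x\le y$ for all $j\ge0$. So
$$\pi_g(x)=\bigvee_{j\ge0}g^{-j}x$$
equals a finite subjoin, and it is the least element of $M(g)$ above $x$. If $g'$ commutes with $g$, then $\pi_g$ preserves $M(g')$.

### 4.1. Translation numbers

Let $\inf(g)=\max\{t:\delta^t1\le g\}$. This function is superadditive and at most $|g|/N$. Hence
$$\tau(g)=\lim_{k\to\infty}\inf(g^k)/k$$
exists and is finite. For integers $a\ge1$ and $b$,
$$\tau(g^a\Delta^{2b})=a\tau(g)+2b.\tag{9}$$

**Lemma 3** (cf. [LL]). *We have $M(g)\neq\emptyset$ if and only if $\tau(g)\ge0$. Moreover, $\tau(g)$ is rational.*

*Proof.* Let $y\in M(g)$, and choose $d$ with $\delta^{-d}y\le1\le\delta^dy$. Then $g^k\ge\delta^{-d}g^ky\ge\delta^{-2d}1$ for all $k\ge 0$. So $\tau(g)\ge0$.

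Suppose $M(g)=\emptyset$, and put $x_k=\bigwedge_{0\le j\le k}g^j$. Then $x_{k+1}=x_k\wedge gx_k<x_k$, so $|x_k|\le-k$. Let $t_k=\min_{0\le j\le k}\inf(g^j)$. Since $\delta^{t_k}1\le x_k$, we get $Nt_k\le-k$. But $t_k/k\to\min(\tau(g),0)$. Hence $\tau(g)\le-1/N$.

So $\tau$ takes no value in $(-1/N,0)$. If $\tau(g)$ were irrational, the values (9) would be dense in $\mathbb R$. ∎

### 4.2. Elements commuting with a shard loop

Let $\ell=z_E$ for a panel $E$ in the hyperplane $H$. Then $[B,E^-]\in M(\ell)$. For any $x\in M(\ell)$, the positive loop $x^{-1}\ell x$ crosses $H$ twice and crosses nothing else. It is therefore an arrow $e$ across $H$ followed by the arrow back.

Put $\sigma x=xe$. Then $\sigma$ maps $M(\ell)$ to itself, $\sigma^2x=\ell x$, and $\sigma$ commutes with the centralizer of $\ell$.

**Lemma 4.** *Let $x\in M(\ell)$, and let $x\le y\in M(\ell^k)$ for some $k\ge1$. Then $y\in M(\ell)$ and $\sigma^dx\le y$, where $d=n_H(y)-n_H(x)$.*

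*Proof.* We use induction on $|y|-|x|$. The case $x=y$ is trivial. Otherwise choose an arrow $f$ with $xf\le y$. If $f$ crosses $H$, apply the induction hypothesis to $\sigma x=xf$.

Suppose $f$ crosses another wall $H'$. The walls $H,H'$ cut out a face $Z$ of codimension 2 of the target of $x$. Let $r$ be the minimal gallery around $Z$ that starts with $f$ and crosses all of $\mathcal H_Z\setminus\{H\}$. Put $x'=xr$.

Apply (2) to the two panels of $H$ in the star of $Z$. It shows that $x'\in M(\ell)$. It also shows that, for each $j\ge0$, the element $\sigma^jx'$ is $\sigma^jx$ followed by a minimal gallery around $Z$ crossing $\mathcal H_Z\setminus\{H\}$. Let $w_j$ be $\sigma^jx$ followed by the first arrow of that gallery. Then $w_j\le\sigma^jx'$, and (8) gives
$$w_j\vee\sigma^{j+1}x=\sigma^{j+1}x'.$$

Now $w_0\le y\le\ell^ky$, and $\sigma^jx\le\ell^kx\le\ell^ky$ for $0\le j\le2k$. By induction on $j$, we obtain $\sigma^jx'\le\ell^ky$ for $1\le j\le2k$. Taking $j=2k$ gives $x'\le y$.

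Since $n_H(x')=n_H(x)$, the induction hypothesis gives $y\in M(\ell)$ and $\sigma^dx\le\sigma^dx'\le y$. ∎

If $x\le y$ in $M(\ell)$, applying the lemma to $x\le\sigma y$ gives $\sigma x\le\sigma y$. As $\sigma^2=\ell$, it follows that $\sigma$ is an order automorphism of $M(\ell)$.

For $y\in M(h)$ put
$$\mathcal D(h,y)=\{w\in\mathcal L:w\le h^ny\text{ for some }n\ge0\}.$$
This set is closed downwards and under finite joins.

**Lemma 5.** *If $h$ commutes with $\ell$ and $\deg_Hh\ge1$, then $\mathcal D(h,y)$ is invariant under $\ell^{\pm1}$ for every $y\in M(h)$.*

*Proof.* For $w\in M(h)\cap M(\ell)$, Lemma 4 applied to $w\le hw$ gives
$$\ell w\le hw.\tag{10}$$
The set $M(h)\cap M(\ell)$ is nonempty, because $\pi_h$ preserves $M(\ell)$. Translating by $\delta$, choose $x$ in this set and $d\geq 0$ with $x\le y\le\delta^dx$. Let $T$ be the finite interval from $x$ to $\delta^dx$.

Whenever $x\in M(g)$, the formula $\phi_g(w)=x\vee g^{-1}w$ defines a monotone map $T\to T$. These maps satisfy $\phi_g\phi_{g'}=\phi_{g'g}$. By (10) they are defined for the commuting elements $h$, $\ell$ and $h'=\ell^{-1}h$.

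Since $\phi_h(y)\le y$, the iterates $\phi_h^n(y)$ decrease to a fixed point $w$. Thus $w\in M(h)$, and $h^{-n}y\le w\le y$ for some $n$. For every $j$ we have $w=\phi_\ell^j\phi_{h'}^j(w)$. So $w$ lies in the image of every iterate of $\phi_\ell$. As $T$ is finite, $w$ is periodic under $\phi_\ell$.

Hence $w\in M(\ell^k)$ for some $k\ge1$. Lemma 4 gives $w\in M(\ell)$. By (10), $\ell^{-1}w\le w\le\ell w\le hw$. Therefore
$$\ell^{\pm1}y\le h^n\ell^{\pm1}w\le h^{n+1}w\le h^{n+1}y.$$
The lemma follows because $\ell$ commutes with $h$. ∎

### 4.3. Proof of Theorem C

All rotations of a word have the same value $p$ exactly when $p$ commutes with every letter of the word.

**(i)⇒(ii).** By (5), $z_F\mid\Delta^2$. If $z_F=ab$ with $a,b\in P^+$, then $a,b\in P_F$ by Lemma 1. So $z_F=ba$ by centrality, and $z_F$ is balanced.

**(ii)⇒(iii).** Comparing degrees with $\Delta^2$ shows that a word for $p$ uses each hyperplane at most once. Let $\mathrm{Div}$ be the finite set of divisors of $p$. If $p=a\ell b$, then $a\ell$ is a left divisor and hence a right divisor, so $\ell\in\mathrm{Div}$.

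The map $x\mapsto x^{-1}p$ permutes $\mathrm{Div}$, and its square is $x\mapsto p^{-1}xp$. So for each letter $\ell$, the element $\ell'=p^{-1}\ell p$ lies in $P^+$. By its degrees, it is a shard loop on the same hyperplane as $\ell$. Also, some positive power of $p$ commutes with $\ell$.

Suppose $\ell'\ne\ell$. Their shards then lie on opposite sides of a flat $Y$ along which the hyperplane is cut. In the free group $Q_Y$, an element commuting with a positive power of the image of $p$ commutes with that image. So $\ell$ and $\ell'$ have the same image, contradicting (R2).

**(iii)⇒(i).** Let $p=\ell_1\cdots\ell_k$ be as in (iii). We may assume $k\geq 1$. Let $I$ be the set of hyperplanes used.

*Step 1: $I$ is line-closed.* Suppose $I$ contains two members of $\mathcal H_Y$, where $|\mathcal H_Y|\ge3$. By (R3) the image of $p$ in $Q_Y$ is trivial. So $\rho_Y(p)$ is a power of the full twist, and $\deg_Hp$ is constant on $\mathcal H_Y$. Hence $\mathcal H_Y\subseteq I$.

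*Step 2: either $p=\Delta^2$ or $\tau(p)=0$.* By Lemma 3, choose $h=p^a\Delta^{2b}$ with $a\ge1$ and $\tau(h)=0$, and choose $x\in M(h)$. The degrees of $h$ are nonnegative. They equal $a+b$ on $I$ and $b$ elsewhere.

If $a+b=0$, then $b<0$, so $I=\mathcal H$. By (9), $\tau(p\Delta^{-2})=0$. Thus $p\Delta^{-2}$ is conjugate in the groupoid to a positive loop, and this loop has length zero. So $p=\Delta^2$.

If $a+b>0$, Lemma 5 shows that $\mathcal D(h,x)$ is invariant under every $\ell_i^{\pm1}$, hence under $p^{\pm1}$. For large $n$ we get $p^{\pm1}x\le h^nx$. By Lemma 3 and (9),
$$0\le\tau(p^{\mp1}h^n)=\mp\tau(p)$$
for both signs. So $\tau(p)=0$.

Assume from now on that $\tau(p)=0$. Put $y=\pi_p(1)$, and let $C$ be its target. The positive loop $\gamma=y^{-1}py$ crosses exactly the hyperplanes of $I$. By Lemma 2 it lies in the star of a face $F$ of $C$ with $\mathcal H_F=I$. Put $\mathcal D=\mathcal D(p,y)$.

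*Step 3: $n_H(y)=0$ for all $H\in I$.* Let $\ell=z_E$ be the letter on $H$. Put $u=[B,E^-]\in M(\ell)$ and $w=\pi_p(u)$. Then $w\in M(\ell)\cap M(p)$ and $1\le y\le w$.

Suppose $n_H(w)>0=n_H(u)$. Lemma 4 gives $\sigma u\le w$, so $u\le\sigma^{-1}w<w$. But $\sigma^{-1}w\in M(p)$, because $\sigma$ is an order automorphism commuting with $p$. This contradicts the minimality of $w$. So $n_H(w)=0$, and hence $n_H(y)=0$.

*Step 4: there is $c\in\mathcal D$ with $1\le c\le\delta1$ and $n_H(c)=1$ for all $H\in I$.* Keep the notation of Step 3, and put $v=\pi_\ell(1)\le u$. The set $\mathcal D$ contains $1$ and is invariant under $\ell^{\pm1}$ by Lemma 5. So it contains the finite join $v$, then $\ell v$, and then $\sigma v$. Moreover
$$1\le\sigma v\le\sigma u=[B,E^+]\le\delta1,\qquad n_H(\sigma v)=1.$$
Take $c$ to be the join of these elements $\sigma v$ over all $H\in I$.

If $I=\mathcal H$, Steps 3 and 4 give $y=1$ and $c=\delta1$. Then $\delta1\le p^n$ for some $n$, contradicting $\tau(p)=0$. With Step 2, this proves the following for every finite simplicial arrangement:
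$$\text{if $p$ satisfies (iii) and $I=\mathcal H$, then }p=\Delta^2.\tag{11}$$

*Step 5: $p\in P_F$.* Put $C^*=F(-C)$ and $y^*=y[C,C^*]$. For some $n$ we have $c\le p^ny\wedge\delta y$. This meet is $y$ followed by a minimal gallery crossing only members of $\mathcal H_F$. Hence $c\le y^*$. By Steps 3 and 4, a gallery representing $c^{-1}y^*$ crosses no member of $I$.

Suppose $c\ne y^*$. The last arrow of this gallery crosses a wall $H'\notin I$ of $C^*$. Deleting that arrow from $y^*$ gives an element $w\ge c\ge1$. Put $y'=y\wedge w$. Then $1\le y'<y$, since $n_{H'}(w)<n_{H'}(y^*)=n_{H'}(y)$.

Let $G$ be the face of $C^*$ cut out by $H'$ and the walls containing $F$. By (8), $y$ is the meet of the lower covers of $y^*$ across the walls containing $F$. Using (8) again,
$$y'=y^*[C',C^*]^{-1},\qquad C'=G(-C^*).$$
Here $C'=F'C$, where $F'=G(-F)$ satisfies $\mathcal H_{F'}=\mathcal H_F$. Also $y=y'[C',C]$, because $y'\le y\le y^*\le\delta y'$. By (2),
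$$y'^{-1}py'=[C',C]\,\gamma\,[C',C]^{-1}=F'\gamma,$$
which is positive. So $y'\in M(p)$, contradicting the minimality of $y$.

Therefore $y\le y^*=c\le\delta1$, so $y=[B,C]$. Step 3 gives $C=F^-$. Hence $p=y\gamma y^{-1}\in P_F$.

*Step 6: $p=z_F$.* The word $\rho_F(\ell_1)\cdots\rho_F(\ell_k)$ satisfies (iii) for the simplicial arrangement $\mathcal H_F$, and it uses all its hyperplanes. By (11), $\rho_F(p)$ is the full twist $\rho_F(z_F)$. Since $\rho_F$ is injective on $P_F$, we conclude that $p=z_F$. ∎

## 5. All Coxeter groups

We use the following standard facts. The reflection arrangement is locally finite in the interior $U$ of the Tits cone, and the faces in $U$ are those with finite stabilizer. So the arrangement is locally simplicial. Descent sets generate finite groups, so $F_w$ is a face in $U$, and $F_w^+=w$.

Label each arrow $w\to ws$ by $\mathbf s$. By the Matsumoto–Tits theorem, this identifies the morphisms with source $B$ with the Artin group. The positive ones form the Artin monoid, which embeds in the group by [P2]. In these terms,
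$$\mathsf{Snap}(w)=z_{F_w}[B,F_w^-].\tag{12}$$
On chambers, $\le$ denotes weak order, that is, inclusion of the sets of hyperplanes separating them from $B$.

**Lemma 6.** *If $\mathcal H_F\subseteq\mathcal H_G$ and $F^+\le G^+$, then $\Gamma(F)\supseteq\Gamma(G)$.*

*Proof.* Let $\Sigma\subseteq H$ be a shard containing $F$. Choose a panel $E\subseteq\Sigma$ in the star of $F$. Then $G\subseteq H$ and $E^+\le F^+\le G^+$.

If $G\not\subseteq\Sigma$, then $E$ and $G$ lie in opposite open halves of $H\setminus Y$, for some flat $Y$ along which $H$ is cut. In the notation of §2.2, $H=H_i$ with $1<i<m$. The members of $\mathcal H_Y$ separating $B$ from $E^+$ and from $G^+$ form the sets $\{H_1,\dots,H_i\}$ and $\{H_i,\dots,H_m\}$, in some order. These are incomparable, a contradiction. ∎

**Lemma 7.** *Every stratum $\Gamma$ has exactly one cell of the form $F_u$. It satisfies $u\le F^+$ for every cell $F$ of $\Gamma$.*

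*Proof.* Let $X$ be the span of $\Gamma$. Given a cell $F$, put $w=F^+$ and $Z=F_w$. The walls of $w$ containing $F$ are lower walls, so $Z\subseteq\overline F$.

The faces in the star of $Z$ that span $X$ correspond to the chambers of a central arrangement in $X$. Every such face $F'\ne F$ has $F'^+<w$, since a chamber has at most one face spanning $X$. By Lemma 6, $F'$ is a cell of $\Gamma$. If $Z\ne F$, such an $F'$ exists. So a cell $F$ for which $w=F^+$ has minimal length equals $F_w$.

Now let $F_u$ be any cell of this form. Join it to a given cell by a path of cells in which consecutive cells share a facet. Apply the claim of §3.2 to $g=z_\Gamma$. It shows that each step strictly raises or lowers $F^+$, and that the higher value is $G^+$, where $G$ is the shared facet.

Suppose the path has a peak: a cell $F$ higher than both its neighbours. Both shared facets $G$ satisfy $G^+=F^+$. So both neighbours lie in the star of $Z=F_{F^+}$. In the central arrangement above, join each neighbour by a minimal gallery to the chamber opposite to $F$. These galleries avoid $F$. We may thus replace the peak by a path through strictly lower cells.

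Repeatedly removing a peak of greatest length gives a path without peaks. Its first step cannot go down, since a facet $G$ of $F_u$ cannot satisfy $G^+=u$. So all its steps go up. This proves $u\le F^+$ for every cell $F$, and uniqueness follows. ∎

*Proof of Theorem D.* The bijection follows from Lemma 7 and Theorem B. The equivalence (a)⇔(b) is Theorem A. Put $F=F_u$ and $G=F_v$. The subgroup inclusion in (d) means $\mathcal H_F\subseteq\mathcal H_G$. So (d)⇒(a) is Lemma 6.

By (12), $n_H(\mathsf{Snap}(u))$ equals 2 on $\mathcal H_F$, equals 1 on the other hyperplanes separating $u$ from $B$, and equals 0 elsewhere. Since $n_H$ is monotone for the prefix order, (c)⇒(d).

Finally assume (a), and put $F'=GF$. By (7), $z_{F'}=z_F$, so $F'$ is a cell of $\Gamma(F)$. Lemma 7 gives $F^+\le F'^+$. Removing $\mathcal H_F=\mathcal H_{F'}$ from both inversion sets gives $F^-\le F'^-$. So $\mathsf{Snap}(u)$ is a prefix of
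$$z_{F'}[B,F'^-]=[B,G^-]\,[G^-,F'^+]\,[F'^+,F'^-].$$

In a central arrangement, a product $[C,D][D,D']$ is a prefix of $[C,D][D,-D]$. By (1), this is a prefix of the full twist at $C$. Applying this in the star of $G$ shows that the displayed element is a prefix of
$$[B,G^-][G^-,G^+][G^+,G^-]=\mathsf{Snap}(v).$$
This proves (c). ∎

## 6. The hypotheses in Theorems B and C

**Theorem B fails for general arrangements.** In $\mathbb R^3$ take the five planes $x=\pm z$, $y=\pm z$ and $z=0$, with $B=\{|x|<z,\ |y|<z\}$. The first four planes are shards, and the fifth is cut into four quadrants.

The $y$-axis is the intersection of the shards $x=\pm z$, but it is not a stratum. Its two closed rays are strata. Their maximal common lower bounds are the two planes $x=\pm z$, so they have no meet. This is why Theorem A is stated for strata.

**Theorem C fails for general arrangements.** Take four generic planes through the origin of $\mathbb R^3$. No plane is cut, and the four shard loops commute by the rank-two presentation. So $P^+\cong\mathbb N^4$, and all 16 divisors of $\Delta^2$ are balanced. There are only 12 strata: the whole space, four planes, six lines and the origin.
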